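\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,paralist}
\usepackage[T1]{fontenc}
\usepackage[margin=.9in]{geometry}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimh}{\dim_{_{\rm H}}}
\newcommand{\dimp}{\dim_{_{\rm P}}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{\bf On the small-time multifractal spectra of parabolic\\
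stochastic PDEs with general homogeneous noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve $\dot u=\frac12\Delta u+\sigma(u)\xi$ on $(0\,,\infty)\times\R^d$
with $u(0)\equiv1$, where $\sigma$ is Lipschitz and $\sigma(1)\ne0$.
For space-time white noise on the line, Huang and Khoshnevisan \cite{HK} showed
that the points $x$ at which $u(t\,,x)-1$ reaches a fraction $c$ of its
largest possible size, as $t\downarrow0$, form a set of Hausdorff dimension $1-c^2$.

We treat every dimension $d$ and every spatially homogeneous, nonnegatively
correlated Gaussian noise, white in time, for which $u$ is continuous.
The dimension is always a non-random number $D(c)\ge d(1-c^2)$, and we find
all of the functions $D$ that occur. They are the left-continuous maps
$D:(0\,,1]\to[0\,,d]$ for which $(d-D(c))/c^2$ is nondecreasing.
For radial noises we compute $D$ by a variational formula, with no scaling or
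H\"older assumption. In that case $D(c)\equiv d(1-c^2)$ if and only if the
points in question form a Lebesgue-null set.\\

\noindent{\it Keywords:} Stochastic heat equation, colored noise, fast points,
Hausdorff dimension, hypercontractivity.\\

\noindent{\it AMS 2020 subject classification:} Primary 60H15; Secondary 60G17, 28A80.
\end{abstract}

\section{Introduction}

Fix an integer $d\ge1$ and a Lipschitz function $\sigma:\R\to\R$ with
$\sigma(1)\neq0$. We study the small-time peaks of the solution to
\begin{equation}\label{SHE}\left[\begin{split}
	&\dot u=\tfrac12\Delta u+\sigma(u)\xi\quad\text{on $(0\,,\infty)\times\R^d$},\\
	&u(0)\equiv1.
\end{split}\right.\end{equation}
The noise $\xi$ is centered and Gaussian with covariance $\delta_0(t-s)f(x-y)$,
where $f$ is a nonzero, nonnegative, nonnegative-definite tempered measure.
We write $f(x)=\int\e^{iz\cdot x}\mu(\d z)$ and
\begin{equation}\label{nu}
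	\nu_t(\d z):=\left(\int_0^t\e^{-r|z|^2}\,\d r\right)\mu(\d z),\qquad
	v(t):=\nu_t(\R^d)=\int_0^t(p_{2r}*f)(0)\,\d r,
\end{equation}
where $p_r(x):=(2\pi r)^{-d/2}\e^{-|x|^2/(2r)}$. We assume Dalang's condition
$v(1)<\infty$, under which \eqref{SHE} has a unique solution \cite{Dalang}.
Let $Q:=[0\,,1]^d$. Given a positive function $\psi$, set
\[
	L(x):=\limsup_{t\downarrow0}\frac{u(t\,,x)-1}{|\sigma(1)|\psi(t)},
	\qquad\sU(c):=\{x\in Q:\ L(x)\ge c\},\qquad\sU:=\bigcup_{c>0}\sU(c).
\]

Huang and Khoshnevisan \cite[Theorem 1.1]{HK} considered $d=1$, $f=\delta_0$, and
$\psi(t)=(t/\pi)^{1/4}\sqrt{\log(1/t)}$. They proved that $\sU(c)$ is a.s.\ empty
when $c>1$, and that
\begin{equation}\label{HK}
	\dimp\sU(c)=1\quad\text{and}\quad\dimh\sU(c)=1-c^2
	\qquad\text{a.s.\ when $0<c\le1$}.
\end{equation}
Here $\dimp$ and $\dimh$ are packing and Hausdorff dimension.
The same parabola describes the fast times of Brownian motion \cite{OT,KPX} and
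of fractional Brownian motion \cite{KS}. Later work on the local behavior of such
equations concerns exceptional space-time increments \cite{HL}, points of slow
growth \cite{KL}, and exact moduli of continuity \cite{LZ,QTWX}.
Yi \cite{Yi} studied multifractality for colored noise at large scales.

The proof of \eqref{HK} rests on the fact that the solution at time $t$ has a
single correlation length, $\sqrt t$. A general noise has no such length, and
we ask what becomes of \eqref{HK} then. We require only that $u$ have a continuous
version. By Proposition \ref{pr:loc} below, this is the same as
\begin{equation}\label{C}
	\int_0^{1/2}\frac{\sqrt{v(t)}}{t\sqrt{\log(1/t)}}\,\d t<\infty.\tag{C}
\end{equation}
Let $Z$ denote $u-1$ in the case $\sigma\equiv1$. We call a positive, nondecreasing
function $\psi$, defined for small $t>0$, a \emph{modulus} if
\[
	\limsup_{t\downarrow0}\ \max_{x\in Q}\frac{Z(t\,,x)}{\psi(t)}=1\qquad\text{a.s.}
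\]
Every noise that satisfies \eqref{C} has a modulus (Lemma \ref{lem:modulus}).
Let $\mathscr D$ be the class of all left-continuous functions
$D:(0\,,1]\to[0\,,d]$ such that
\[
	c\mapsto\frac{d-D(c)}{c^2}\quad\text{is nondecreasing}.
\]
Our first theorem says that $\mathscr D$ is exactly the class of multifractal spectra
of \eqref{SHE}.

\begin{theorem}\label{th:main}
	{\rm(1)} Assume \eqref{C} and let $\psi$ be a modulus. There is a non-random
	$D\in\mathscr D$, which does not depend on $\sigma$, such that the following
	holds off a single null set: $\sU(c)=\varnothing$ for all $c>1$, and
	\[
		\dimp\sU(c)=d\quad\text{and}\quad\dimh\sU(c)=D(c)\ge d(1-c^2)
		\qquad\text{for all $c\in(0\,,1]$}.
	\]
	Whenever $D(c)<d$, the level set $\{x\in Q:\,L(x)=c\}$ has the same two dimensions.

	{\rm(2)} Conversely, every $D\in\mathscr D$ arises in this way from some noise that
	satisfies \eqref{C} and some modulus.
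\end{theorem}

The second theorem computes $D$ when the noise has no preferred direction.
For $d\ge2$, we call the noise \emph{radial} if $f$ is rotation invariant.
For $d=1$, we call it radial if either $f$ is unimodal [an atom at $0$ is allowed] or $\mu$
has a nonincreasing density on some half line $(z_0\,,\infty)$.
For $t\in(0\,,1]$, $a\ge0$, and $\theta\in[0\,,d]$ define
\begin{equation}\label{H}
	H(t\,,a\,,\theta):=\sup\left\{\int g\,\d\nu_t:\
	\frac12\int_{|z|\le R}g^2\,\d\nu_t\le a+\theta\log R+\log_+(tR^2)
	\ \ \forall R\ge1\right\},
\end{equation}
where $g\ge0$ is Borel and $\log_+:=\max(\log\,,0)$. Then let
\begin{equation}\label{Lambda}
	\Lambda(\theta):=\inf\left\{\limsup_{t\downarrow0}
	\frac{H(t\,,a(t)\,,\theta)}{\psi(t)}:\ a(\cdot)\ge0\text{ Borel},\
	\int_0^1\e^{-a(t)}\,\frac{\d t}{t}<\infty\right\}.
\end{equation}

\begin{theorem}\label{th:radial}
	Suppose that the noise is radial and satisfies \eqref{C}. A positive nondecreasing
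	function $\psi$ is a modulus if and only if $\Lambda(d)=1$. In that case $\Lambda$ is
	continuous, $L(x)=\Lambda(0)$ a.s.\ for each fixed $x$, and
	\begin{equation}\label{formula}
		D(c)=d-\min\{\theta\in[0\,,d]:\ \Lambda(\theta)\ge c\}
		\qquad\text{for all $c\in(0\,,1]$}.
	\end{equation}
	Moreover, $D(c)=d(1-c^2)$ for all $c\in(0\,,1]$ if and only if $\sU$ is
	a.s.\ Lebesgue null.
\end{theorem}

The three terms in the constraint of \eqref{H} account for the freedom to choose a time
scale, a point in a set of dimension $\theta$, and a time within the chosen scale.
Only the second matters for white noise, Riesz kernels, and log-correlated noise.
These have the spectrum $d(1-c^2)$, and \eqref{HK} is a special case
(Example \ref{ex:1}). The third term matters when $u$ is barely continuous, and
Example \ref{ex:2} gives an explicit spectrum that is not a parabola.
The radial assumption cannot be dropped, even when $d=1$: By Theorem \ref{th:main}(2),
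the spectrum $d(1-c^2/2)$ occurs, and then $\sU$ is Lebesgue null.
The modulus that we construct for Theorem \ref{th:main}(2) is a step function.
As in \cite{HK}, we consider only increments from time zero.

The lower bound in Theorem \ref{th:main} uses no spatial independence. It comes from
Nelson's hypercontractive inequality \cite{Nelson}, applied to a stationary random
Frostman measure. Hypercontractivity was applied to the location of a Gaussian maximum by
Chatterjee \cite{Chatterjee}; see \cite{CDD,DEZ} for related results on the number of high
points of finite Gaussian fields. Lemmas \ref{lem:full} and \ref{lem:measure} adapt
Falconer's theory of sets with large intersections \cite{Falconer}.
The problem \eqref{H} is of the kind that gives the maximum of Derrida's generalized random
energy model \cite{BK,AO}, and we prove Theorem \ref{th:radial} by comparison with that
model. The use of Baire's theorem follows \cite{KPX,HK}, and the plan of replacing
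$u-1$ by $\sigma(1)Z$ is that of \cite{KSXZ,HK}.

Solutions are understood in the mild sense. That is, if for predictable $\Phi$ we write
\[
	Z^\Phi(t\,,x):=\int_{(0,t)\times\R^d}p_{t-s}(x-y)\Phi(s\,,y)\,\xi(\d s\,\d y),
\]
then $u=1+Z^{\sigma(u)}$ and $Z=Z^1$. We use freely the inequalities of Borell, Dudley,
Slepian, and Sudakov, the It\^o--Nisio theorem, and the comparability of the mean and the
median of a Gaussian norm; all are in \cite{LT}. For facts about dimension see
\cite{Mattila}. The letters $A$, $K$, and $\kappa$ denote positive constants that may change.

\section{The constant-coefficient case}

In this section \eqref{C} is in force, and $\psi$ is any positive nondecreasing function.
The field $Z$ is centered and Gaussian, and for $s\le s'$,
\begin{equation}\label{cov}
	\Cov[Z(s\,,x)\,,Z(s',x')]=\int\e^{-(s'-s)|z|^2/2}\cos(z\cdot(x-x'))\,\nu_s(\d z).
\end{equation}
In particular its law is invariant under spatial shifts. It is continuous by Lemma
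\ref{lem:chain} below. From \eqref{nu},
\begin{equation}\label{double}
	\nu_t\le\nu_{\kappa t}\le\kappa\nu_t\qquad\text{for all $\kappa\ge1$}.
\end{equation}
By Kolmogorov's zero-one law, events that depend only on the germ of $Z$ at $t=0$ are trivial.
Thus $c_*:=\limsup_{t\downarrow0}\sup_{x\in I}Z(t\,,x)/\psi(t)$ is a constant in
$[0\,,\infty]$ for every cube $I$. It does not depend on $I$, because any cube is covered by
finitely many translates of any other. For $c>0$ let
\begin{gather*}
	O_n(c):=\left\{x\in\R^d:\ Z(t\,,x)>(c-1/n)\psi(t)\text{ for some }t\in(0\,,1/n)\right\},\\
	\sG(c):=\bigcap_{n}O_n(c)=\left\{x\in\R^d:\ \limsup_{t\downarrow0}
	\frac{Z(t\,,x)}{\psi(t)}\ge c\right\}.
\end{gather*}
If $c\le c_*$, then the open sets $O_n(c)$ are a.s.\ dense. By Baire's theorem,
\begin{equation}\label{dense}
	\text{$\sG(c)$ is a.s.\ dense if $c\le c_*$, and a.s.\ empty if $c>c_*$.}
\end{equation}

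Dyadic cubes are half open and have side $|I|\le1$. For $s\in[0\,,d]$, call a finite measure
$m$ \emph{$s$-admissible} if $m(I)\le|I|^s$ for all dyadic $I$. For a Borel set $F$ put
\[
	\cK_s(F):=\sup\{m(F):\ m\text{ is $s$-admissible}\}.
\]
This is countably subadditive, and is $\lesssim r^s$ on cubes of side $r\le1$.
Also, $\cK_d$ is Lebesgue measure and $\cK_0$ vanishes only on $\varnothing$.
By Frostman's lemma, $\dimh F=\sup\{s:\cK_s(F)>0\}$ for $F\ne\varnothing$.
If $F_\omega$ is the section of a Borel set, then $\{\omega:\cK_s(F_\omega)>y\}$ is the
projection of a Borel set of pairs $(\omega\,,m)$, and so is universally measurable.
Hence the zero-one law applies: For $c\le c_*$, the dimension $\dimh\sG(c)$ is a.s.\ a
constant, which we call $D(c)$.

\subsection{Upper bounds}

Let $w(x):=1+|x|$, $Q_j:=j+Q$ for $j\in\Z^d$, and
\[
	h_k:=2^{-2^k},\qquad M(t):=\sum_{k=0}^\infty2^{k/2}\sqrt{v(t\wedge h_k)}.
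\]
Condition \eqref{C} says that $M$ is finite. Then $M$ is nondecreasing, $M(0+)=0$,
$M(2t)\le\sqrt2M(t)$, and $\sqrt{v(t)\log(1/t)}\lesssim M(t)$.
We state the first estimate for random integrands, since Section \ref{sec:main} needs them.

\begin{lemma}\label{lem:chain}
	Let $T\ge1$ and $\alpha\in\{0\,,1\,,2\}$, and let $\Phi$ be predictable with
	$|\Phi(s\,,y)|\le w(y)^\alpha$. Then $Z^\Phi$ has a continuous version. There is
	$A=A(d\,,T)$ such that for all $h\in(0\,,1/2]$, $\lambda\ge1$, and $j\in\Z^d$,
	with probability at least $1-h^\lambda$,
	\[
		\sup_{\substack{q,q'\in[0,T]\times Q_j\\\|q-q'\|_\infty\le h^2}}
		|Z^\Phi(q)-Z^\Phi(q')|+\sup_{[0,h]\times Q_j}|Z^\Phi|
		\le A\sqrt\lambda\,w(j)^\alpha M(h).
	\]
\end{lemma}

\begin{proof}
	Let $q=(t\,,x)$ and $q'=(t',x')$ lie in $[0\,,T]\times Q_j$, with $t\le t'$ and
	$\|q-q'\|_\infty\le3h^2$. The increment $Z^\Phi(q)-Z^\Phi(q')$ is the final value of a
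	continuous martingale. As $f\ge0$, we may bound its quadratic variation by majorizing
	the absolute value of the integrand. For $s\ge t-h$ we bound the two heat kernels
	separately. For $s<t-h$ the mean value theorem gives
	\[
		|p_{t-s}(x-y)-p_{t'-s}(x'-y)|\lesssim h\,p_{8(t-s)}(x-y).
	\]
	Also, $w(y)^\alpha p_r(x-y)\lesssim w(j)^\alpha p_{2r}(x-y)$ for $r\le8T$. By \eqref{nu}
	and \eqref{double}, the quadratic variation is
	$\lesssim w(j)^{2\alpha}[v(h)+h^2v(T)]\lesssim w(j)^{2\alpha}v(h)$. Therefore,
	\begin{equation}\label{subG}
		\P\left\{|Z^\Phi(q)-Z^\Phi(q')|>Ay\,w(j)^\alpha\sqrt{v(h)}\right\}\le2\e^{-y^2}
		\qquad\text{for all $y>0$}.
	\end{equation}
	The same bound holds for $|Z^\Phi(q)|$ if $t\le3h$. So far we have not used \eqref{C}.

	Let $\eta_0:=h$, and let $\eta_1>\eta_2>\cdots$ be those $h_k$ that are less than $h$;
	thus $\eta_{i+1}\ge\eta_i^2$. Let $G_i$ be the grid of mesh $\eta_i^2$ in
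	$[0\,,T]\times Q_j$. Then $G_i\cup G_{i+1}$ has at most $\eta_i^{-A}$ points.
	Apply \eqref{subG} to all pairs of these points within distance $3\eta_i^2$, with
	$\eta_i$ in place of $h$ and with $y^2$ a large multiple of $\lambda\log(1/\eta_i)$.
	Apply it also to the points of $G_0$ with $t\le3h$. The total probability of failure is
	at most $h^\lambda$. Since $\sum_i\sqrt{v(\eta_i)\log(1/\eta_i)}\lesssim M(h)$,
	chaining along the grids yields both assertions.
\end{proof}

We turn to $H$. Given a finite measure $\nu$ and a continuous nondecreasing
$B:[1\,,\infty)\to[0\,,\infty)$, let $H[\nu\,,B]$ be the supremum in \eqref{H} with $\nu$ in
place of $\nu_t$ and with $B(R)$ as the right-hand side of the constraint.

\begin{lemma}\label{lem:H}
	$H[\nu\,,B]$ is nondecreasing in $\nu$ and in $B$, and subadditive in $B$. Also,
	$H[\kappa\nu\,,B]=H[\nu\,,\kappa B]=\sqrt\kappa H[\nu\,,B]$. Consequently,
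	$H(t\,,a\,,\theta)$ is nondecreasing in each variable, and
	\begin{equation}\label{Hreg}
		H(\kappa t\,,a\,,\theta)\le\sqrt\kappa\,H(t\,,a+\log\kappa\,,\theta)
		\qquad\text{for $1\le\kappa\le1/t$}.
	\end{equation}
\end{lemma}

\begin{proof}
	If $\d\nu=\varphi\,\d\nu'$ with $0\le\varphi\le1$ and $g$ is feasible for $\nu$, then
	$g\varphi$ is feasible for $\nu'$ and has the same value. Next, let $g$ be feasible for
	$B_1+B_2$, and set
	\[
		F(R):=\frac12\int_{|z|\le R}g^2\,\d\nu,\qquad
		F_2(R):=\sup_{1\le r\le R}(F(r)-B_1(r))_+\qquad[R\ge1],
	\]
	with $F=F_2=0$ for $R<1$. Then $F_2\le B_2$ and $F-F_2\le B_1$, and both $F_2$ and
	$F-F_2$ are nondecreasing. So $\d F_2=\varphi\,\d F$ with $0\le\varphi\le1$.
	With $\varphi$ evaluated at $|z|\vee1$, the functions $g\sqrt{1-\varphi}$ and
	$g\sqrt\varphi$ are feasible for $B_1$ and $B_2$ respectively, and their sum is at least
	$g$. This proves subadditivity. The rest follows from the definition and \eqref{double}.
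\end{proof}

We shall use a discrete form of $H$. Fix $\eps\in(0\,,1/4)$, $t\in(0\,,1]$, $a>0$, and
$\theta\in[0\,,d]$, and let $B(R):=a+\theta\log R+\log_+(tR^2)$. For $j\ge0$ define
\begin{equation}\label{blocks}
	b_j:=a(1+\eps)^j,\qquad R_j:=\max\{R\ge1:\ B(R)=b_j\},\qquad v_j:=\nu_t(\mathcal A_j),
\end{equation}
where $\mathcal A_0:=\{|z|\le R_0\}$ and $\mathcal A_j:=\{R_{j-1}<|z|\le R_j\}$ for $j\ge1$. Then
\begin{equation}\label{discrete}
	H(t\,,a\,,\theta)\le
	\sup\bigg\{\sum_jy_j\sqrt{v_j}:\ \frac12\sum_{i\le j}y_i^2\le b_j\ \ \forall j\bigg\}
	\le\sqrt{1+\eps}\,H(t\,,a\,,\theta).
\end{equation}
For the first inequality take $y_j^2=\int_{\mathcal A_j}g^2\,\d\nu_t$. For the second take
$g=|y_j|/\sqrt{(1+\eps)v_j}$ on $\mathcal A_j$ whenever $v_j>0$.

\begin{lemma}\label{lem:UB}
	There is $K=K(d\,,\eps)$ such that, if $a\ge K$, then
	\[
		\E\,\cK_{d-\theta}\left\{x\in Q:\ \max_{s\le t}Z(s\,,x)>
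		(1+\eps)^3H(t\,,a\,,\theta)\right\}\le\e^{-a}.
	\]
\end{lemma}

\begin{proof}
	Let $Z_0,Z_1,\ldots$ be independent Gaussian fields, where $Z_i$ has the covariance
	\eqref{cov} with the integral restricted to $\mathcal A_i$. Put $Y_i:=Z_i/\sqrt{v_i}$, or
	$Y_i:=0$ if $v_i=0$. Then $\Var Y_i\le1$ up to time $t$. Let $\tau_j:=t\wedge R_j^{-2}$.
	For $i\le j$ we have $v_i\ge\frac12\tau_j\mu(\mathcal A_i)$, and hence
	$\nu_r(\mathcal A_i)\le2rv_i/\tau_j$ for all $r$. It follows from \eqref{cov} that
	\[
		\E\left(|Y_i(s\,,x)-Y_i(s',x')|^2\right)\lesssim\frac{|s-s'|}{\tau_j}+R_j^2|x-x'|^2
		\qquad[i\le j,\ s,s'\le t].
	\]
	In particular the $Z_i$ are continuous. By the It\^o--Nisio theorem we may suppose that
	$Z=\sum_iZ_i$ uniformly on $[0\,,t]\times Q$.

	For each $j$, divide $[0\,,t]\times Q$ into $O(R_j^d\,t/\tau_j)$ boxes of duration at most
	$\tau_j$ and spatial side at most $1/R_j$. On such a box, the maximum of
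	$(\sum_{i\le j}Y_i^2)^{1/2}$ has mean at most $A(j+1)$, by Dudley's inequality. If $a$ is
	large, this is at most $\eps\sqrt{2b_j}$ for all $j$. Call the box \emph{bad} if the
	maximum exceeds $(1+2\eps)\sqrt{2b_j}$. The maximum is the supremum of a Gaussian process
	with variances at most one. So by Borell's inequality the box is bad with probability at
	most $\exp\{-(1+\eps)^2b_j\}$.

	By \eqref{discrete}, $Z\le(1+\eps)^3H(t\,,a\,,\theta)$ outside the bad boxes. Since
	$R_j^\theta\,t/\tau_j=\e^{b_j-a}$, the expectation in the lemma is at most
	$A\e^{-a}\sum_j\e^{-2\eps b_j}$. This is at most $\e^{-a}$ for large $a$.
\end{proof}

\begin{proposition}\label{pr:UB}
	If $\theta\in[0\,,d]$ and $c>\Lambda(\theta)$, then $\cK_{d-\theta}(\sG(c))=0$ a.s.
\end{proposition}

\begin{proof}
	Choose $\eps$ and a function $a(\cdot)$ as in \eqref{Lambda} such that
	$(1+\eps)^5H(t\,,a(t)\,,\theta)\le c\psi(t)$ for small $t$. There are
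	$t_n\in[(1+\eps)^{-n-1},(1+\eps)^{-n}]$ with $\sum_n\e^{-a(t_n)}<\infty$.
	Let $a_n:=a(t_{n+1})-2\log(1+\eps)$. Then $a_n\to\infty$, and by \eqref{Hreg},
	\[
		(1+\eps)^3H(t_n\,,a_n\,,\theta)\le\frac{c\,\psi(t_{n+1})}{1+\eps}
		\qquad\text{for large $n$}.
	\]
	So each point of $\sG(c)\cap Q$ lies in infinitely many of the sets of Lemma \ref{lem:UB}
	with $(t\,,a)=(t_n\,,a_n)$. The result follows from $\sum_n\e^{-a_n}<\infty$,
	subadditivity, and stationarity.
\end{proof}

\subsection{Lower bounds}

We begin with a Borel--Cantelli lemma for $Z$.

\begin{lemma}\label{lem:BC}
	Let $F\subset\R^d$ be bounded, $t_n\downarrow0$, and $y_n>0$. If
	$\sum_n\P\{\sup_{[0,t_n-t_{n+1}]\times F}Z>y_n\}=\infty$, then a.s.\
	$\sup_{[0,t_n]\times F}Z>y_n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
	On $[t_{n+1}\,,t_n]\times F$, let $Z^{(n)}$ be the part of $Z$ that is due to the noise
	after time $t_{n+1}$. These fields are independent, and each is a time-shifted copy of $Z$.
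	Fix $k$. Almost surely there is a first $n\ge k$ with $\sup Z^{(n)}>y_n$. Let $q$ be the
	first point, in a fixed dense sequence, at which $Z^{(n)}(q)>y_n$. The event that a given
	pair $(n\,,q)$ is selected depends only on the noise after time $t_{n+1}$. So it is
	independent of the centered Gaussian variable $Z(q)-Z^{(n)}(q)$. Hence $Z(q)>y_n$ with
	probability at least $1/2$. Let $k\to\infty$ and use the zero-one law.
\end{proof}

\begin{lemma}\label{lem:modulus}
	A modulus exists. Every modulus $\psi$ satisfies $M(t)^2=o(\psi(t))$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
	Let $S(t):=\max_{[0,t]\times Q}Z$ and $\ell(t):=\E\max_{[0,t]\times Q}|Z|$. By Lemma
	\ref{lem:chain}, $\ell\lesssim M$. The field $Z(t+s)-p_s*Z(t)$, $s\ge0$, is a copy of $Z$.
	If we split the convolution over the cubes $Q_j$, we find that $\ell(2t)\lesssim\ell(t)$.
	Put $\psi_0(t):=\ell(t)+\sqrt{v(t)\log\log(1/t)}$ for $t\le1/16$; then $\psi_0(0+)=0$.
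	Borell's inequality along $t=2^{-n}$ shows that
	$\kappa:=\limsup_{t\downarrow0}S(t)/\psi_0(t)$ is finite. By considering the larger of the
	two terms of $\psi_0$, we see that $\P\{S(t)>\psi_0(2t)/A\}\ge1/\log(1/t)$ for small $t$.
	So $\kappa>0$ by Lemma \ref{lem:BC}, and $\kappa$ is non-random. Because $S$ is
	nondecreasing, $\kappa\inf_{s\in[t,1/16]}\psi_0(s)$ is a modulus.

	If $\psi$ is any modulus, then $\P\{\max_{[0,t]\times Q}|Z|\le2\psi(t)\}\to1$, and so
	$\ell\lesssim\psi$ near $0$. It remains to prove that $M^2=o(\ell)$.

	Talagrand's theorem \cite[Theorem 2.4.1]{Talagrand} states that for a centered Gaussian
	process $X$ on a set $F$ there are sets $T_k\subset F$, with at most $1/h_k$ points, such
	that $\sup_{s\in F}\sum_k2^{k/2}\min_{r\in T_k}\|X_s-X_r\|_2\lesssim\E\sup_FX$.
	Since $\|Z(s\,,0)-Z(r\,,0)\|_2^2\ge v(|s-r|)$, for $F\subset[0\,,1]$ we obtain
	\begin{equation}\label{Tal}
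		\sup_{s\in F}\sum_k2^{k/2}\sqrt{v({\rm dist}(s\,,T_k))}\lesssim\E\sup_{s\in F}|Z(s\,,0)|,
	\end{equation}
	with a universal constant. Take $F=[0\,,t]$. At least half of $F$ is at distance
	$\ge th_k/4$ from $T_k$. Averaging over $s$ gives
	\[
		\Omega(t):=\sum_k2^{k/2}\sqrt{v(th_k)}\lesssim\ell(t).
	\]
	Because $h_k\le th_{k-1}$ once $h_{k-1}\le t$, we have
	$M(t)\lesssim\Omega(t)+\sqrt{v(t)\log(1/t)}$. Also $\Omega\le M$, so
	$\Omega^2\lesssim M\ell=o(\ell)$. Thus it suffices to show that $v(t)\log(1/t)=o(\ell(t))$.

	For those $t$ with $v(t)<\sqrt t$, this follows from $\sqrt{v}\lesssim\ell$. Suppose that
	$v(t)\ge\sqrt t$. The covariance function $\int_0^tp_{2r}*f\,\d r$ of $Z(t)$ is nonnegative,
	and its integral over $[-1\,,1]^d$ is $\lesssim\int_0^t(p_{2r+2}*f)(0)\,\d r\lesssim t$.
	So in that cube it exceeds $v(t)/2$ only on a set of measure $O(\sqrt t)$. A maximal subset
	of $Q$ with pairwise covariances at most $v(t)/2$ therefore has $\gtrsim t^{-1/2}$ points.
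	Sudakov's inequality gives $\sqrt{v(t)\log(1/t)}\lesssim\ell(t)$, and hence
	$v(t)\log(1/t)\lesssim M(t)\ell(t)$.
\end{proof}

For the rest of this subsection $\psi$ is a modulus. The next lemma shows that stationarity
and the zero-one law force $\sG(c)$ to be as large as possible in every cube.

\begin{lemma}\label{lem:full}
	Let $c\in(0\,,1]$, and let $s=0$ or $0<s<D(c)$. Then a.s.\ $\cK_s(\sG(c)\cap I)=|I|^s$
	for all dyadic cubes $I$.
\end{lemma}

\begin{proof}
	The case $s=0$ is \eqref{dense}. Let $s>0$. When $|I|=2^{-n}$, the variable
	$\cK_s(\sG(c)\cap I)$ is a.s.\ a constant $k_n$ that depends only on $n$. We can add
	admissible measures on the children of $I$, and scale the sum down if necessary. Hence
	\[
		k_n=\min(2^{-ns},\,2^dk_{n+1}).
	\]
	So if $k_n<2^{-ns}$ for one $n$, then the same holds for all larger $n$, and
	$k_n\le A2^{-nd}$ for large $n$. In that case every $s$-admissible measure on $\sG(c)$ is
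	absolutely continuous. There is a nonzero such measure, so $\sG(c)$ has positive Lebesgue
	measure. It then fills at least half of some arbitrarily small dyadic cubes $I$.
	Lebesgue measure on $\sG(c)\cap I$, multiplied by $|I|^{s-d}$, is $s$-admissible.
	Thus $|I|^s/2\le A|I|^d$ for these cubes, which is impossible because $s<d$.
\end{proof}

\begin{lemma}\label{lem:measure}
	Off a single null set, for every $c\in(0\,,1]$ there is a probability measure $m$ on
	$\sG(c)\cap Q$ such that $\dimh F\ge D(c-)$ and $\dimp F=d$ for all Borel sets $F$ with
	$m(F)>0$.
\end{lemma}

\begin{proof}
	Work on the event where Lemma \ref{lem:full} holds for all rational $c$ and $s$.
	Given $c$, choose rationals $c_n\uparrow c$ and $s_n\uparrow D(c-)$ with $c_n<c$, and with
	$s_n=0$ or $s_n<D(c-)$. Then $\bigcap_nO_n(c_n)\subset\sG(c)$, and
	$\cK_{s_n}(O_n(c_n)\cap I)=|I|^{s_n}$ for every dyadic $I$.

	Take an $s_n$-admissible measure of mass at least $|I|^{s_n}/2$ on a compact subset of
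	$O_n(c_n)\cap I$. Spread the mass of each dyadic cube of some very fine generation uniformly
	over that cube, and normalize. We obtain a probability measure $m_{n,I}$ on $I$ whose density
	is a dyadic step function, whose closed support lies in $O_n(c_n)$, and which satisfies
	$m_{n,I}(J)\le2(|J|/|I|)^{s_n}$ for all dyadic $J\subset I$.

	Let $m_0$ be Lebesgue measure on $Q$ and $r_0:=1$. Given $m_{n-1}$, choose a dyadic side
	$r_n<r_{n-1}$ so small that, on each dyadic cube $I$ of side $r_n$, the density of $m_{n-1}$
	is constant and $m_{n-1}(I)\le\frac12r_n^{\max(s_n,d-1/n)}$. Put
	$m_n:=\sum_{|I|=r_n}m_{n-1}(I)\,m_{n,I}$. Then $m_n(J)\le|J|^{s_n}$ when $|J|\le r_n$, and
	$m_n(J)=m_{n-1}(J)$ when $|J|\ge r_n$. The closed supports decrease, so the weak limit $m$
	is carried by $Q\cap\bigcap_nO_n(c_n)$. It gives mass $\lesssim r^{s_n}$ to balls of radius
	$r\in[r_{n+1}\,,r_n]$, and mass $\lesssim r_n^{d-1/n}$ to balls of radius $r_n$. The mass
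	distribution principles for $\dimh$ and $\dimp$ finish the proof.
\end{proof}

We come to the main step in the proof of Theorem \ref{th:main}.

\begin{proposition}\label{pr:hyper}
	$d-D(\rho c)\le\rho^2(d-D(c))$ for all $c\in(0\,,1]$ and $\rho\in(0\,,1)$.
\end{proposition}

\begin{proof}
	Write $\sG_\omega(c)$ for the set $\sG(c)$ that is built from a continuous function
	$\omega$ in place of $Z$. Let $s=0$ or $0<s<D(c)$. By Lemma \ref{lem:full}, for almost every
	path $\omega$ there is a probability measure $m^0_\omega$ on $\sG_\omega(c)\cap Q$ with
	$m^0_\omega(I)\le2|I|^s$ for all dyadic $I$. By the Jankov--von Neumann selection theorem
	\cite[Theorem 18.1]{Kechris}, we may take $\omega\mapsto m^0_\omega$ to be Borel off a null
	set. Define
	\[
		m_\omega(F):=\int_Qm^0_{\omega(\cdot,\,\cdot+y)}(F-y)\,\d y.
	\]
	By stationarity, $m_Z$ is a.s.\ a probability measure on $\sG_Z(c)\cap[0\,,2]^d$ with
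	$m_Z(I)\lesssim|I|^s$, and $\E\,m_Z(I)\le|I|^d$. Therefore,
	\begin{equation}\label{moment}
		\E\left[m_Z(I)^\alpha\right]\lesssim|I|^{d+s(\alpha-1)}\qquad\text{for each $\alpha>1$}.
	\end{equation}

	Let $Z'$ be an independent copy of $Z$, and define two independent copies of $Z$ by
	\[
		W:=\rho Z+\sqrt{1-\rho^2}\,Z',\qquad W':=\sqrt{1-\rho^2}\,Z-\rho Z'.
	\]
	Let $Z^\pm:=\rho W\pm\sqrt{1-\rho^2}\,W'$, so that $Z^+=Z$. Since $\max(Z^+,Z^-)\ge\rho W$,
	\[
		\sG_W(c)\subset\sG_{Z^+}(\rho c)\cup\sG_{Z^-}(\rho c).
	\]
	The pairs $(W,Z^+)$ and $(W,Z^-)$ have the same law. So the random probability measure
	$\tilde m:=\E[m_W\mid Z]$ satisfies
	\begin{equation}\label{half}
		\E\,\tilde m(\sG_Z(\rho c))=\E\,m_W(\sG_Z(\rho c))\ge\tfrac12.
	\end{equation}

	Nelson's inequality \cite{Nelson} states that
	$\|\E[F(W)\mid Z]\|_\beta\le\|F(Z)\|_\alpha$ for every measurable $F\ge0$, whenever
	$\beta>1$ and $\alpha=1+\rho^2(\beta-1)$. Together with \eqref{moment}, it gives
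	\[
		\E\sum_{|I|=2^{-n}}\tilde m(I)^\beta\lesssim
		2^{nd}\,2^{-n[d+s(\alpha-1)]\beta/\alpha}=2^{-n(\beta-1)\gamma_\beta},
		\qquad\gamma_\beta:=\frac{d(1-\rho^2)+s\beta\rho^2}{\alpha}.
	\]
	Let $\gamma<\gamma_\beta$, and let $I_n(x)$ be the dyadic cube of side $2^{-n}$ that contains
	$x$. Then $\int\sum_n[2^{n\gamma}\tilde m(I_n(x))]^{\beta-1}\,\tilde m(\d x)$ has finite
	mean. So a.s., for $\tilde m$-almost every $x$, we have $\tilde m(I_n(x))\le2^{-n\gamma}$ for
	all large $n$. Every set of positive $\tilde m$-measure thus has Hausdorff dimension at least
	$\gamma$. By \eqref{half}, $D(\rho c)\ge\gamma_\beta$. Let $\beta\downarrow1$ to obtain
	$D(\rho c)\ge d-\rho^2(d-s)$, and then let $s\uparrow D(c)$.
\end{proof}

\subsection{Lower bounds for radial noise}

In this subsection the noise is radial, and $\psi$ is again any positive nondecreasing
function. The radial assumption enters only through the next lemma.

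\begin{lemma}\label{lem:decor}
	For every $\eps\in(0\,,1)$ there is $\lambda>0$ such that, for all $t,R>0$, $\tau\ge0$,
	and $x\in\R^d$,
	\[
		\int\left(1-\e^{-\tau|z|^2/2}\cos(z\cdot x)\right)\nu_t(\d z)\ge(1-\eps)\,\nu_t\{|z|>R\},
	\]
	provided that either $\tau\ge\lambda/R^2$ or $\lambda/R\le|x|\le1/\lambda$.
\end{lemma}

\begin{proof}
	The case $\tau\ge\lambda/R^2$ is clear. For the other, write the integrand as
	$(1-\e^{-\tau|z|^2/2})+\e^{-\tau|z|^2/2}(1-\cos(z\cdot x))$. By \eqref{nu} it suffices to
	show that the measures $\mu_r(\d z):=\e^{-r|z|^2}\mu(\d z)$, $r>0$, satisfy
	\[
		\int(1-\cos(z\cdot x))\,\mu_r(\d z)\ge(1-\eps)\,\mu_r\{|z|>\lambda/|x|\}
		\qquad\text{for $0<|x|\le1/\lambda$}.
	\]
	When $d\ge2$, this holds because the average of $\cos(z\cdot x)$ over the directions of $z$
	tends to $0$ as $|z||x|\to\infty$. Let $d=1$ and $x>0$. If $f$ is unimodal, then so is
	$p_{2r}*f$. The left-hand side is then nondecreasing in $x$, so it is at least its average
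	over $[0\,,x]$, which is $\int(1-\sin(zx)/(zx))\,\mu_r(\d z)$. Finally, suppose that $\mu$
	has a nonincreasing density on $(z_0\,,\infty)$. Since $\int_{\pi/2}^y\cos\le0$ for all
	$y\ge\pi/2$, we have $\int_{|z|>\pi/(2x)}\cos(zx)\,\mu_r(\d z)\le0$ once $\pi/(2x)>z_0$.
\end{proof}

For $\alpha\in(0\,,1)$, let $C_\alpha\subset[0\,,1]$ be the symmetric Cantor set with ratio
$2^{-1/\alpha}$, and let $C_0:=\{0\}$. If we cut $C_\alpha$ at all gaps of length at least
$\delta$, we obtain at least $\kappa\max(1\,,\delta^{-\alpha})$ congruent pieces, where
$\kappa=\kappa(\alpha)$. For $\theta\in[0\,,d)$ let $E_\theta:=(C_{\theta/d})^d$. This compact
set has packing dimension $\theta$.

\begin{lemma}\label{lem:LB}
	Let $\theta\in[0\,,d)$ and $\gamma\in(0\,,1)$, and let $V$ be an open set that meets
	$E_\theta$. There is $K$ such that, for all $t\in(0\,,1]$, $a\ge K$, and
	$0<y<\gamma H(t\,,a\,,\theta)$,
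	\[
		\P\left\{\sup_{[0,t]\times(E_\theta\cap V)}Z>y\right\}\ge\frac{\e^{-a}}{K}.
	\]
\end{lemma}

\begin{proof}
	Fix $\eps\in(0\,,1/4)$. By \eqref{Hreg} it suffices to prove the bound with
	$\gamma=1-4\eps$ and with $[t\,,(1+\eps)t]$ in place of $[0\,,t]$. Take $\lambda$ from Lemma
	\ref{lem:decor}. The set $E_\theta\cap V$ contains a translate of $\varrho E_\theta$ for some
	$0<\varrho\le1/(\lambda\sqrt d)$. So it is enough to consider the supremum over
	\[
		T:=(t+\eps tC_{1-\eps})\times\varrho E_\theta.
	\]
	Recall \eqref{blocks}. Cut the time factor of $T$ at the gaps of length at least
	$\lambda/R_j^2$, and each space factor at the gaps of length at least $\lambda/R_j$. This
	gives nested partitions $\mathcal P_j$ of $T$ into $N_j\ge\kappa\e^{(1-\eps)(b_j-a)}$
	congruent cells, where $\kappa\le1$ does not depend on $t$, $a$, or $j$. With
	$\mathcal P_{-1}:=\{T\}$ and $N_{-1}:=1$,
	\begin{equation}\label{N}
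		N_{j-1}\ge\kappa\,\e^{-a}\e^{(1-2\eps)b_j}\qquad\text{for all $j\ge0$}.
	\end{equation}
	By \eqref{discrete} there are $y_0,\ldots,y_n\ge0$ such that
	$\frac12\sum_{i\le j}y_i^2\le b_j$ for all $j\le n$ and $(1-4\eps)\sum_iy_i\sqrt{v_i}>y$.
	Let $T'$ consist of one point from each cell of $\mathcal P_n$.

	Let $X$ be the stationary Gaussian field whose covariance is \eqref{cov} with $\nu_t$ in
	place of $\nu_s$. For $s,s'\ge t$, the covariance of $Z$ minus that of $X$ is a mixture of
	the kernels
	\[
		\e^{-|s-s'|\,|z|^2/2}\cdot\cos(z\cdot(x-x'))\cdot\int_t^{s\wedge s'}\e^{-r|z|^2}\,\d r.
	\]
	Each of the three factors is nonnegative definite. So on $T'$ the field $Z$ has the law of
	$X$ plus an independent centered Gaussian field, and
	$\P\{\max_{T'}Z>y\}\ge\frac12\P\{\max_{T'}X>y\}$.

	Attach an independent standard normal variable to each cell of each $\mathcal P_{i-1}$,
	$0\le i\le n$, and let $\zeta_i(q)$ be the variable of the cell of $\mathcal P_{i-1}$ that
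	contains $q$. Define
	\[
		G(q):=\zeta+\sqrt{1-\eps}\sum_{i=0}^n\sqrt{v_i}\,\zeta_i(q),
	\]
	where $\zeta$ is an independent centered normal variable that makes $\Var G(q)=v(t)$. For
	$q,q'\in T'$, let $j\le n$ be the largest index for which they share a cell of
	$\mathcal P_{j-1}$. By Lemma \ref{lem:decor},
	\[
		\Cov[X(q)\,,X(q')]\le v(t)-(1-\eps)\sum_{j<i\le n}v_i=\Cov[G(q)\,,G(q')].
	\]
	Slepian's inequality gives $\P\{\max_{T'}X>y\}\ge\P\{\max_{T'}G>y\}$.

	Let $\mathcal N$ count the $q\in T'$ such that $\zeta_i(q)\ge\sqrt{1-4\eps}\,y_i$ for all
	$i\le n$. If $\mathcal N>0$ and $\zeta\ge0$, then $\max_{T'}G>y$. After decreasing $\kappa$,
	\[
		P_j:=\prod_{i\le j}\P\left\{\zeta_i(q)\ge\sqrt{1-4\eps}\,y_i\right\}
		\ge\prod_{i\le j}\kappa\,\e^{-(1-3\eps)y_i^2/2}\ge\kappa^{j+1}\e^{-(1-3\eps)b_j}.
	\]
	The pairs $(q\,,q')$ with index $j$ make up a proportion at most $1/N_{j-1}$ of all pairs,
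	and both points of such a pair are counted with probability $P_n^2/P_j$. By \eqref{N},
	\[
		\frac{\E(\mathcal N^2)}{(\E\mathcal N)^2}\le\sum_{j=0}^n\frac1{N_{j-1}P_j}
		\le\e^a\sum_{j=0}^\infty\kappa^{-j-2}\e^{-\eps b_j}\le\e^a
	\]
	when $a$ is large. Hence $\P\{\mathcal N>0\}\ge\e^{-a}$, and
	$\P\{\max_{T'}Z>y\}\ge\e^{-a}/4$.
\end{proof}

\begin{proposition}\label{pr:LB}
	If $\theta\in[0\,,d)$ and $0<c\le\Lambda(\theta)$, then
	$\sG(c)\cap E_\theta\ne\varnothing$ a.s.
\end{proposition}

\begin{proof}
	Fix $b\in(0\,,c)$ and $\gamma\in(0\,,1)$. We first find $t_n>0$ and $a_n\ge0$ such that
	\begin{equation}\label{times}
		t_{n+1}\le(1-\gamma)t_n,\qquad\sum_n\e^{-a_n}=\infty,\qquad
		H(t_n\,,a_n\,,\theta)>b\psi(t_n).
	\end{equation}
	Let $a(t)$ be the least integer $a\ge0$ with $H(t\,,a+1\,,\theta)>b\psi(t)$. It exists
	because $H(t\,,a\,,\theta)\ge\sqrt{2av(t)}$, and it is Borel in $t$ by monotonicity.
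	If $a(t)=0$ for some arbitrarily small $t$, then \eqref{times} holds with $a_n=1$.
	Otherwise $H(t\,,a(t)\,,\theta)\le b\psi(t)$ for all small $t$, and $b<\Lambda(\theta)$
	forces $\int_{0+}\e^{-a(t)}\,\d t/t=\infty$. Pick a minimizer of $a(\cdot)$ in each interval
	$[(1-\gamma)^{k+1},(1-\gamma)^k]$. Either the even or the odd values of $k$ then give
	\eqref{times}, with $a_n=a(t_n)+1$.

	Let $V$ be an open set that meets $E_\theta$. By \eqref{Hreg},
	$H(\gamma t_n\,,a_n+K,\theta)>\gamma b\psi(t_n)$ when $K$ is large. Lemma \ref{lem:LB} gives
	\[
		\P\left\{\sup_{[0,t_n-t_{n+1}]\times(E_\theta\cap V)}Z>\gamma^2b\,\psi(t_n)\right\}
		\gtrsim\e^{-a_n}.
	\]
	By Lemma \ref{lem:BC}, there are a.s.\ arbitrarily small times $s$ such that
	$Z(s\,,x)>\gamma^2b\psi(s)$ for some $x\in E_\theta\cap V$. Since $\gamma^2b$ can be as close
	to $c$ as we like, each $O_n(c)\cap E_\theta$ is a.s.\ dense in $E_\theta$. Now apply Baire's
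	theorem in $E_\theta$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

We now pass from $Z$ to $u$. Under \eqref{C} the solution need not be H\"older continuous,
so moments of a fixed order do not suffice as they do in \cite{HK}. We truncate $\sigma$ and
use Lemma \ref{lem:chain} instead. We use repeatedly that two stochastic integrals agree a.s.\
on the event where their integrands agree.

\begin{proposition}\label{pr:loc}
	The solution $u$ has a continuous version on $[0\,,\infty)\times\R^d$ if and only if
	\eqref{C} holds. In that case,
	\[
		\max_{x\in Q}|u(t\,,x)-1-\sigma(1)Z(t\,,x)|=O\left(M(t)^2\right)
		\qquad\text{a.s.\ as $t\downarrow0$}.
	\]
\end{proposition}

\begin{proof}
	Assume \eqref{C} and fix $T\ge1$. For $N\ge2$, let $\sigma_N(y\,,r)$ be $\sigma(r)$ truncated
	at $\pm Nw(y)$. These coefficients obey the same Lipschitz and growth bounds in $r$ as
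	$\sigma$. So the Picard scheme of \cite{Dalang} gives solutions $u_N$ of the corresponding
	equations, and each moment of $u_N$ is bounded on $[0\,,T]\times\R^d$, uniformly in $N$.
	By Lemma \ref{lem:chain}, $u_N$ is continuous.

	Let $h:=1/(Nw(j))$. By Chebyshev's inequality with moments of order $6(d+1)$, we have
	$|u_N|\le h^{-1/2}$ on a grid of mesh $h^2$ in $[0\,,T]\times Q_j$, except with probability
	$O(h^{d+1})$. Apply Lemma \ref{lem:chain} with $\alpha=1$ and $\lambda=d+1$, and sum over
	$j$. Except with probability $O(N^{-d-1})$,
	\[
		|u_N(t\,,x)|\le A\left[N^{-1/2}+M(1/N)\right]Nw(x)\qquad\text{on $[0\,,T]\times\R^d$}.
	\]
	So the stopping times $\tau_N:=\inf\{t:\,|\sigma(u_N(t\,,x))|>Nw(x)\text{ for some }x\}$
	satisfy $\P\{\tau_N\ge T\}\to1$. The bounded function
	$g(t):=\sup_x\E[|u(t\,,x)-u_N(t\,,x)|^2;\,t\le\tau_N]$ satisfies
	$g(t)\lesssim\int_0^tv'(t-s)g(s)\,\d s$ on $[0\,,T]$, and therefore vanishes. Thus $u=u_N$ up
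	to time $\tau_N$, and $u$ has a continuous version.

	Fix $N$ and work on $\{\tau_N\ge1\}$. Let $\Phi:=\sigma(u)-\sigma(1)$, so that
	$u-1-\sigma(1)Z=Z^\Phi$. Apply Lemma \ref{lem:chain} to $(u_N-1)/N$ with $h=2^{-n}$ and
	$\lambda=w(j)^2$. The probabilities of failure are summable over $(n\,,j)$. Hence there is a
	non-random $A_N$ such that a.s., for all large $n$,
	\[
		|\Phi(s\,,y)|\le A_NM(2^{-n})\,w(y)^2\qquad\text{on $[0\,,2^{-n}]\times\R^d$}.
	\]
	Let $\Phi_n$ be $\Phi$ truncated at this level. Lemma \ref{lem:chain} with $\alpha=2$, $j=0$,
	and $\lambda=1$ gives $\max_{[0,2^{-n}]\times Q}|Z^{\Phi_n}|=O(M(2^{-n})^2)$ a.s. For large
	$n$, $Z^{\Phi_n}=Z^\Phi$ on that box. As $M(2t)\le\sqrt2M(t)$, the stated estimate follows.

	Conversely, suppose that $u$ is continuous and that \eqref{C} fails. Then
	$S_n:=\sum_{k\le n}2^{k/2}\sqrt{v(h_k)}\to\infty$. Given $\delta>0$, choose $t_0\le1/2$ so
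	that $|\Phi|\le\delta$ on $[0\,,t_0]\times\{|y|\le1\}$ with probability at least $3/4$.
	Let $F_n:=h_n^2\Z\cap[0\,,t_0]$.

	Extend $p_r$ by zero to $r\le0$. For $|y|>1$ and $r,r'\le1$ we have
	$|p_r(y)-p_{r'}(y)|\lesssim|r-r'|p_2(y)$. So the part of $Z^\Phi(t\,,0)$ that comes from
	$|y|>1$ is continuous in $t$, by Kolmogorov's criterion. For the other part, truncate $\Phi$
	at $\pm\delta$ and stop the chaining of Lemma \ref{lem:chain} after $n$ steps, with $h=1/2$
	and $\lambda=2$. We find that
	$\max_{F_n}|Z^\Phi(\cdot\,,0)|\le A\delta S_n$ with probability at least $1/3$ for large $n$,
	where $A=A(d)$.

	Now apply \eqref{Tal} to the finite set $F_n$. For large $n$ and $k\le n$, at least half of
	$F_n$ is at distance $\ge t_0h_k/8$ from $T_k$. Also $t_0h_k/8\ge h_{k+1}$ for large $k$.
	Hence $\E\max_{F_n}|Z(\cdot\,,0)|\ge2\kappa S_n$ for large $n$, with $\kappa$ universal.
	By Borell's inequality this maximum exceeds $\kappa S_n$ with probability tending to one.
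	If $A\delta<\kappa|\sigma(1)|$, this contradicts the boundedness of $u(\cdot\,,0)$ on
	$[0\,,t_0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\,{\rm(1)}]
	By Proposition \ref{pr:loc} and Lemma \ref{lem:modulus},
	$u-1-\sigma(1)Z=o(\psi)$ a.s., uniformly on $Q$. We may suppose that $\sigma(1)>0$, since
	$(\sigma\,,\xi)$ can be replaced by $(-\sigma\,,-\xi)$. Then
	\begin{equation}\label{UG}
		\sU(c)=\sG(c)\cap Q\qquad\text{for all $c>0$, a.s.}
	\end{equation}
	These sets are empty for $c>1$. By monotonicity along rational levels, a.s.\
	$\dimh\sG(c)\le D(c-)$ for all $c\in(0\,,1]$. Together with Lemma \ref{lem:measure}, this
	gives $\dimh\sG(c)=\dimh\sU(c)=D(c-)$ and $\dimp\sU(c)=d$ for all such $c$, a.s.
	In particular $D$ is left continuous. Proposition \ref{pr:hyper} shows that $D\in\mathscr D$
	and that $d-D(c)\le c^2(d-D(1))\le dc^2$.

	If $D(c)<d$, then $D(c')<D(c)$ for all $c'\in(c\,,1]$. So the measure of Lemma
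	\ref{lem:measure} vanishes on $\bigcup_{c'>c}\sG(c')$, and is carried by $\{L=c\}$.
\end{proof}

For the converse we add up periodic noises, each of which dominates on its own time scale.

\begin{proof}[Proof of Theorem \ref{th:main}\,{\rm(2)}]
	Let $D\in\mathscr D$ be given, and put $\Theta:=d-D$. Let $(c_n)$ list the rationals in
	$(0\,,1]$, each infinitely often. Choose $\theta_n\in(0\,,d)$ with
	$|\theta_n-\Theta(c_n)|\le1/n$. Let $\phi\ge0$ be smooth and nonnegative definite, with
	support in $(-\frac12\,,\frac12)^d$ and $\phi(0)=1$. For integers $N_n\ge2^n$ to be chosen, set
	\[
		R_n:=N_n^{d/\theta_n},\quad t_n:=R_n^{-3},\quad
		\psi_n:=\frac{\sqrt{2t_n\theta_n\log R_n}}{c_n},\quad
		f_n(x):=\sum_{k\in\Z^d}\phi(R_nx-N_nk).
	\]
	Let $\mu_n$, $M_n$, and $Z_n$ play the roles of $\mu$, $M$, and $Z$ for the covariance $f_n$,
	with the $Z_n$ independent. The field $Z_n$ has period $N_n/R_n$ in each space coordinate,
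	and a period consists of $N_n^d=R_n^{\theta_n}$ cubes of side $1/R_n$.

	The measure $\mu_n$ is a probability measure on $(2\pi R_n/N_n)\Z^d$, with
	$\mu_n\{0\}\lesssim N_n^{-d}$ and $\int|z|^4\,\d\mu_n\lesssim R_n^4$. Therefore
	$\Var Z_n(t\,,0)\le t$, and $\Var Z_n(1\,,0)\to0$ as $N_n\to\infty$. By dominated convergence,
	$M_n(1/2)\to0$. Dudley's inequality gives, for every cube $I$ of side $1/R_n$ and $t\le t_n$,
	\begin{equation}\label{local}
		\E\max_{[0,t]\times I}|Z_n|\lesssim\sqrt t,\qquad
		\E\max_I|\nabla Z_n(t_n)|\lesssim R_n\sqrt{t_n}.
	\end{equation}

	Put $t_0=\psi_0=1$, and fix $N_1,\ldots,N_{n-1}$. As $N_n\to\infty$, each of the following
	events has probability tending to one:
	\begin{compactenum}[(a)]
		\item $\max_{[0,t_n]\times Q}|Z_1+\cdots+Z_{n-1}|\le\psi_n/n$ and
			$\max_{[0,1/2]\times Q}|Z_n|\le2^{-n}\psi_{n-1}$;
		\item $Z_n\le(c_n+1/n)\psi_n$ on $[0\,,t_n]\times\R^d$;
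		\item $Z_n(t_n)\ge(c_n-1/n)\psi_n$ on some ball of radius $r_n:=1/(R_n\log R_n)$, and
			so on all of its translates by $(N_n/R_n)\Z^d$.
	\end{compactenum}
	Indeed, (a) follows from \eqref{local} for the earlier indices and from Lemma
	\ref{lem:chain}. For (b), use \eqref{local}, Borell's inequality, and a union bound over one
	period. The same argument shows that $\max|\nabla Z_n(t_n)|\lesssim R_n\psi_n$ with
	probability tending to one. The variables $Z_n(t_n\,,k/R_n)/\sqrt{t_n}$, for
	$k\in\{1\,,\ldots,N_n\}^d$, have covariances $\delta_{kk'}+O(1/R_n)$. By Slepian's inequality
	their maximum is at least $(1-o(1))\sqrt{2\log N_n^d}$ in probability. This and the gradient
	bound give (c).

	Choose the $N_n$ inductively so that (a)--(c) hold with probability at least $1-2^{-n}$, and
	so that $t_n<t_{n-1}$, $\psi_n<\psi_{n-1}$, and $M_n(1/2)\le2^{-n}$. Let $f:=\sum_nf_n$.
	It is tempered because $\int_{Q_j}f_n\lesssim N_n^{-d}$, and it satisfies \eqref{C} because
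	$M\le\sum_nM_n$. Let $\psi:=\psi_n$ on $(t_{n+1}\,,t_n]$. We may take $Z=\sum_nZ_n$. By (a),
	\[
		\max_{[0,t_n]\times Q}|Z-Z_n|=o(\psi_n)\qquad\text{a.s.}
	\]
	By (b) and (c), $\psi$ is a modulus. We claim that $\dimh(\sG(c)\cap Q)=D(c)$ a.s.\ for
	rational $c\in(0\,,1]$. The theorem follows from this, part (1), and left continuity.

	Let $0<b<c$ and $x\in\sG(c)\cap Q$. By (b), there are infinitely many $n$ such that $c_n>b$
	and $\max_{t\le t_n}Z_n(t\,,x)>b\psi_n$. When $c_n>b$, the monotonicity of
	$\Theta(c)/c^2$ gives $\theta_nb^2/c_n^2\ge\Theta(b)-1/n$. By \eqref{local} and Borell's
	inequality, $Z_n$ then exceeds $b\psi_n$ on $[0\,,t_n]\times I$ with probability at most
	$R_n^{-\Theta(b)+o(1)}$, for each cube $I$ of side $1/R_n$. The expected number of such cubes
	in a partition of $Q$ is at most $R_n^{D(b)+o(1)}$. Since $R_n\ge2^n$, we get
	$\dimh(\sG(c)\cap Q)\le D(b)$. Let $b\uparrow c$.

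	For the lower bound we use the mass transference principle \cite[Theorem 2]{BV}: If $0<s<d$,
	$\varrho_i\to0$, and $\limsup_iB(x_i\,,\varrho_i^{s/d})$ has full Lebesgue measure in $\R^d$,
	then $\limsup_iB(x_i\,,\varrho_i)$ has Hausdorff dimension at least $s$ inside every ball.
	Let $0<s<D(c)$. For each large $n$ with $c_n=c$, take the balls in (c) whose centers lie in
	$[-n\,,n]^d$. For these $n$,
	\[
		r_n^{s/d}\ge\sqrt d\,R_n^{-(d-\theta_n)/d}=\sqrt d\,N_n/R_n,
	\]
	so the enlarged balls cover every point infinitely often. A point of $Q$ that lies in
	infinitely many of the original balls belongs to $\sG(c)$. Hence $\dimh(\sG(c)\cap Q)\ge s$.
\end{proof}

\section{Proof of Theorem \ref{th:radial}}

\begin{proof}
	By Lemma \ref{lem:H}, $\Lambda$ is nondecreasing and, for $0\le\theta<\theta'\le d$,
	\begin{equation}\label{sandwich}
		\sqrt{\theta'/d}\ \Lambda(d)\le\Lambda(\theta')\le
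		\Lambda(\theta)+\sqrt{(\theta'-\theta)/d}\ \Lambda(d).
	\end{equation}
	Proposition \ref{pr:UB} with $\theta=d$ and \eqref{dense} give $c_*\le\Lambda(d)$.
	Proposition \ref{pr:LB} gives $c_*\ge\Lambda(\theta)$ for all $\theta<d$. By the first
	inequality in \eqref{sandwich}, $c_*=\Lambda(d)$. This is the first assertion.

	From now on let $\Lambda(d)=1$. Then $\Lambda$ is continuous by \eqref{sandwich}, and
	\eqref{UG} applies. By the zero-one law, stationarity, and symmetry,
	$\limsup_{t\downarrow0}Z(t\,,x)/\psi(t)$ is a.s.\ a nonnegative constant that does not depend
	on $x$. Since $\cK_d$ is Lebesgue measure and $E_0=\{0\}$, Propositions \ref{pr:UB} and
	\ref{pr:LB} with $\theta=0$ show that this constant is $\Lambda(0)$.

	Let $c\in(0\,,1]$ and let $\theta$ be the minimum in \eqref{formula}. Proposition \ref{pr:UB}
	gives $D(c)\le d-\theta$. Suppose that $\theta<d$. By Proposition \ref{pr:LB} and
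	stationarity, $\sG(c)$ a.s.\ meets $x+E_\theta$ for each fixed $x$. By Fubini's theorem, the
	difference set $\sG(c)-E_\theta$ a.s.\ has full Lebesgue measure. It is a Lipschitz image of
	$\sG(c)\times E_\theta$. The product inequality \cite[Theorem 8.10]{Mattila} now yields
	\[
		d\le\dimh(\sG(c)\times E_\theta)\le\dimh\sG(c)+\dimp E_\theta=D(c)+\theta.
	\]
	This proves \eqref{formula}.

	Finally, $\sU$ is a.s.\ Lebesgue null if and only if $\Lambda(0)=0$. In that case
	\eqref{sandwich} gives $\Lambda(\theta)=\sqrt{\theta/d}$, and so $D(c)=d(1-c^2)$.
	If $\Lambda(0)>0$, then $D=d$ on $(0\,,\Lambda(0)]$.
\end{proof}

We end by evaluating $\Lambda$ in some cases. Let $\chi_t$ be the law of
$2\log_+|z|/\log(1/t)$ under $\nu_t/v(t)$. Suppose that $\chi_t\to\chi$ weakly as
$t\downarrow0$, and that $\chi_t(r\,,\infty)\lesssim r^{-2}$ uniformly for small $t$. Define
\[
	\mathcal H(\theta):=\sup\left\{\int g\,\d\chi:\
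	\int_{[0,r]}g^2\,\d\chi\le\theta r+2(r-1)_+\ \ \forall r\ge0\right\}.
\]
Then, whenever $a(t)=o(\log(1/t))$,
\[
	H(t\,,a(t)\,,\theta)=(\mathcal H(\theta)+o(1))\sqrt{v(t)\log(1/t)}.
\]
To see this, substitute $R=t^{-r/2}$ in \eqref{H}. By the Cauchy--Schwarz inequality on dyadic
intervals, the range $r>K$ contributes $O(K^{-1/2})$ to the rescaled problem. On $[0\,,K]$ we may
take $g$ constant on each of finitely many short $\chi$-continuity intervals. This changes the
constraint by a uniformly small amount, which is harmless by subadditivity. The value of the
resulting finite problem is continuous in the masses of the intervals.

The choices $a=0$ and $a=2\log\log(1/t)$ bound \eqref{Lambda} from both sides. So for a radial
noise of this kind, any nondecreasing $\psi\sim\mathcal H(d)\sqrt{v(t)\log(1/t)}$ is a modulus,
and $\Lambda=\mathcal H/\mathcal H(d)$.

\begin{example}\label{ex:1}
	For white noise on the line, and for $f(x)=|x|^{-\beta}$ with $0<\beta<\min(2\,,d)$, scaling
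	gives $\chi=\delta_1$. For the log-correlated noise $\mu(\d z)=(1+|z|^2)^{-d/2}\,\d z$, the law
	$\chi$ is uniform on $[0\,,1]$. In all of these cases $\mathcal H(\theta)=\sqrt\theta$.
	Hence $\sqrt{d\,v(t)\log(1/t)}$ is a modulus and $D(c)=d(1-c^2)$. White noise has
	$v(t)=\sqrt{t/\pi}$, and we recover \eqref{HK}.
\end{example}

\begin{example}\label{ex:2}
	Let $d=2$ and $\mu(\d z)=[\log(\e+|z|^2)]^{-3}\,\d z$. The density is a completely monotone
	function of $|z|^2$, so $f\ge0$. Here $v(t)\sim\frac\pi2[\log(1/t)]^{-2}$, condition \eqref{C}
	holds, and $\chi(\d r)=2r^{-3}\,\d r$ on $[1\,,\infty)$. Let $r_\theta\in[1\,,\sqrt3)$ solve
	$(\theta+2)(3r-r^3)=4$, and put
	\[
		g_*(r):=\sqrt{(\theta+2)/2}\ (r\vee r_\theta)^{3/2}.
	\]
	This function is feasible, with equality in the constraint for all $r\ge r_\theta$. Moreover,
	$1/g_*$ is a mixture of the indicators of the intervals $[0\,,r]$ with $r\ge r_\theta$. So every
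	feasible $g$ satisfies
	$\int g\,\d\chi\le\frac12\int(g^2/g_*+g_*)\,\d\chi\le\int g_*\,\d\chi$. Therefore,
	\[
		\mathcal H(\theta)=(r_\theta^2+3)\sqrt{\frac{\theta+2}{2r_\theta}},\qquad
		\mathcal H(0)=4,\qquad\mathcal H(2)\approx6.11.
	\]
	A multiple of $[\log(1/t)]^{-1/2}$ is a modulus. Almost every point has
	$L(x)=4/\mathcal H(2)\approx0.65$. Above that level the spectrum is given by
	$D(\mathcal H(\theta)/\mathcal H(2))=2-\theta$ for $0\le\theta\le2$.
\end{example}

\end{document}
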